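\documentclass{amsart}
\usepackage{amsfonts,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Open projections in operator algebras]{Open projections in operator
algebras: a Banach space proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher, Hay and Neal, building on a theorem of Hay, proved that the
hereditary subalgebras of an operator algebra $A$, and its one-sided ideals
with one-sided contractive approximate identities, are supported by exactly
those projections in $A^{**}$ which are open with respect to a containing
$C^*$-algebra. The earlier proofs rest on noncommutative peak interpolation.
We give a proof which rests on the Hahn--Banach theorem and a geometric
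series. It needs no identity element, and it also covers Jordan operator
algebras. We include a direct proof of the principal application, that
$A$-Hilbertian modules are rigged.
\end{abstract}

\maketitle

\section{INTRODUCTION}

Let $A$ be a closed subalgebra of a $C^*$-algebra $B$. The main theorem of
\cite{BHN} says that a projection $p \in A^{**}$ which is open in $B^{**}$
is a weak* limit of elements $a \in A$ with $a = pap$. As a result the
right ideals, left ideals and hereditary subalgebras of $A$ which have
suitable approximate identities are all described by the same projections.
In this note we deduce that theorem from a short lemma about two subspaces
of a Banach space.

We keep the terminology of \cite{BHN}. Thus {\em cai} stands for
contractive approximate identity, an {\em r-ideal} is a closed right ideal
with a left cai, and an {\em $\ell$-ideal} is a closed left ideal with a
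right cai. A projection $p \in A^{**}$ is {\em open in $A^{**}$} if
$p \in (pA^{**}p \cap A)^{\perp\perp}$. A {\em hereditary subalgebra}
({\em HSA}) is a closed subalgebra $D$ of $A$ which has a cai and satisfies
$DAD \subset D$. (In \cite{BHN} HSA's are introduced as the algebras
$pA^{**}p \cap A$ with $p$ open in $A^{**}$, and are then characterized in
this way. Our proof covers both descriptions.) A projection is
{\em open in $B^{**}$} if it is the supremum of an increasing net in $B_+$.

The proof in \cite{BHN} starts from Hay's theorem \cite{H}, which is the
one-sided statement for unital algebras, and adds a duality argument and a
unitization. The simplest proof of Hay's theorem that we know in the
literature is Blecher's \cite[Theorem 3.3]{Bnpi}. With $q = 1-p$, it
begins with the exact distance formula
${\rm dist}(x, \{ z \in X : qz = 0 \}) = \Vert qx \Vert$ for certain
subspaces $X$ of $B$. This is \cite[Proposition 3.1]{H}, proved there by
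duality using the proximinality of right ideals in $C^*$-algebras. From the
formula one derives an interpolation theorem with a positive control
element \cite[Proposition 3.2]{H}. One applies this along a net of controls
decreasing to $q$, and an operator inequality shows that the interpolants
converge to $q$. A further step gives the two-sided statement.

None of these steps is needed. Put $\tilde{D} = pB^{**}p \cap B$. By
hypothesis $p$ lies in both $A^{\perp\perp}$ and $\tilde{D}^{\perp\perp}$,
and we want it to lie in $(A \cap \tilde{D})^{\perp\perp}$. For this it is
enough that an element of $A$ near $\tilde{D}$ be near $A \cap \tilde{D}$,
with any constant whatever. In the second dual such an estimate is obvious,
since $a$ may be replaced by $pap$. Successive approximation brings the
estimate down to $A$.

Section 2 contains the lemma and the proof of the theorem. In Section 3 we
prove the characterization of rigged modules which is the chief application
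in \cite{BHN}. The overall plan there is that of \cite{BHN}, but a concrete
Hilbert space replaces the results on Haagerup tensor products and
endomorphism algebras quoted in that paper. Thus both theorems are proved
here without appeal to any result of \cite{BHN,H,Bnpi}.

The Banach space ideas involved are old. The iteration is the one in the
proof of the open mapping theorem. The link between closed sums and
annihilators is classical (see \cite[Lemma I.1.14]{HWW}). It is used in
\cite{BHN} for a different pair of subspaces, and in
\cite[Corollary 2.3]{Bbish}, where closedness of the sum is a hypothesis.
Hay himself observed that his distance formula gives a closed range
property. Lemma \ref{inter} is a relative of Rudin's criterion for a sum
of subspaces to be closed \cite{Rud}, and of
\cite[Proposition I.1.16]{HWW} on $M$-ideals. What we add is the
observation that this soft principle, applied to $A$ and $\tilde{D}$, gives
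the whole theorem.

We close the introduction with the standard facts that we use. For a closed
subspace $X$ of a Banach space $E$, the weak* closure of $X$ in $E^{**}$ is
$X^{\perp\perp} \cong X^{**}$. By Goldstine's theorem ${\rm Ball}(X)$ is
weak* dense in ${\rm Ball}(X^{\perp\perp})$. In the von Neumann algebra
$B^{**}$ the involution is weak* continuous and the product is separately
weak* continuous, so that $A^{**} = A^{\perp\perp}$ is a subalgebra. Every
$C^*$-algebra has an increasing positive cai.

Finally, let $J$ be a closed subalgebra of $B$ with a left cai. Any weak*
cluster point of the left cai is a contractive left identity of
$J^{\perp\perp}$, and hence a projection. Two projections with $rr' = r'$
and $r'r = r$ are equal. So exactly one projection in $J^{\perp\perp}$ is a
left identity for $J$, and every left cai converges weak* to it. This is
the {\em left support projection} of $J$. Right and two-sided support
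projections are defined in the same way.

\section{OPEN PROJECTIONS AND HEREDITARY SUBALGEBRAS}

\begin{lemma} \label{inter}
Let $X$ and $Y$ be closed subspaces of a Banach space $E$. Suppose that
there is a linear contraction $P : E \to E^{**}$ which fixes each element
of $Y$ and maps $X$ into $X^{\perp\perp} \cap Y^{\perp\perp}$. Then
$$X^{\perp\perp} \cap Y^{\perp\perp} = (X \cap Y)^{\perp\perp} .$$
\end{lemma}

\begin{proof}
Write $d(x) = {\rm dist}(x,Y)$, and let $x \in X$. Since $x - Px$ is
unchanged on adding an element of $Y$ to $x$, we have
$\Vert x - Px \Vert \leq 2d(x)$. By Goldstine's theorem, $Px$ is in the
weak* closure of the ball
$K = \{ x' \in X : \Vert x' - x \Vert \leq 2d(x) \}$.
It follows that ${\rm dist}(K,Y) = 0$. Otherwise the Hahn--Banach theorem
would give a functional vanishing on $Y$, with real part at least $1$ on
$K$ and hence at $Px$, whereas $Px \in Y^{\perp\perp}$. So there is an
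$x' \in X$ with
$$\Vert x' - x \Vert \leq 2 d(x) , \qquad d(x') \leq d(x)/2 .$$
(If $d(x) = 0$ take $x' = x$.) Repeating this step we obtain a Cauchy
sequence $x, x', x'', \ldots$, whose limit lies in $X \cap Y$. Summing the
geometric series,
\begin{equation} \label{est}
{\rm dist}(x, X \cap Y) \leq 4 d(x) , \qquad x \in X .
\end{equation}

Now let $\varphi \in (X \cap Y)^\perp$. By (\ref{est}), $\varphi_{|X}$ is
dominated by the seminorm $4 \Vert \varphi \Vert d$, so it has an extension
$\psi \in E^*$ dominated by the same seminorm. Then $\psi \in Y^\perp$ and
$\varphi - \psi \in X^\perp$, so that $\varphi$ annihilates
$X^{\perp\perp} \cap Y^{\perp\perp}$. This proves one inclusion, and the
other is trivial.
\end{proof}

The following is Theorem 2.4 in the journal version of \cite{BHN}
(Theorem 2.3 in the 2005 preprint). Neither algebra is assumed to have an
identity, and $A$ need not have an approximate identity.

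\begin{theorem}[Blecher--Hay--Neal] \label{open}
Let $A$ be a closed subalgebra of a $C^*$-algebra $B$. For a projection
$p \in A^{**}$ the following are equivalent:
\begin{itemize}
\item [(i)] $p$ is open in $A^{**}$.
\item [(ii)] $p$ is open in $B^{**}$.
\item [(iii)] Some r-ideal of $A$ has left support projection $p$.
\item [(iii)$'$] $p \in (pA^{**} \cap A)^{\perp\perp}$.
\item [(iv)] Some $\ell$-ideal of $A$ has right support projection $p$.
\item [(v)] Some HSA of $A$ has support projection $p$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\tilde{D} = \{ b \in B : b = pbp \}$, a $C^*$-subalgebra of $B$, and
let $D = A \cap \tilde{D} = pA^{**}p \cap A$.

(ii) $\Rightarrow$ (i) \ Let $(b_t)$ be a net in $B_+$ increasing to $p$.
Since $0 \leq b_t \leq p$ we have $b_t \in \tilde{D}$, and so
$p \in \tilde{D}^{\perp\perp}$. If $a \in A$ then
$b_s a b_t \in \tilde{D}$, and taking weak* limits in $s$ and then in $t$
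gives $pap \in \tilde{D}^{\perp\perp}$. Also $pap \in A^{\perp\perp}$,
because $A^{\perp\perp}$ is an algebra. Thus Lemma \ref{inter} applies to
the map $P(b) = pbp$ on $B$, and
$$p \in A^{\perp\perp} \cap \tilde{D}^{\perp\perp} = D^{\perp\perp} .$$

The remaining implications are routine, and we include them for
completeness.

(i) $\Rightarrow$ (iii), (iii)$'$, (iv), (v) \ Consider the closed right
ideal $J = pA^{**} \cap A$ and the closed left ideal $L = A^{**}p \cap A$,
whose intersection is $D$. Some net in ${\rm Ball}(D)$ converges weak* to
$p$. So for $x_1, \ldots, x_n \in J$ and $z_1, \ldots, z_n \in L$ the
convex set
$$\{ (e x_1 - x_1, \ldots, e x_n - x_n, z_1 e - z_1, \ldots, z_n e - z_n)
: e \in {\rm Ball}(D) \}$$
has $0$ in its weak closure, and therefore in its norm closure. Hence
there is a net in ${\rm Ball}(D)$ which is a left cai for $J$, a right cai
for $L$, and so a cai for $D$. Clearly $DAD \subset D$. Since
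$p \in D^{\perp\perp} \subset J^{\perp\perp} \cap L^{\perp\perp}$, and $p$
acts as the identity on the appropriate sides, it is the support projection
in each case.

Any of (iii), (iii)$'$, (iv), (v) $\Rightarrow$ (ii) \ Each condition
provides a net $(x_t)$ in $B$ with $p x_t = x_t \to p$ weak* (for (iv) take
adjoints). Then $x_s x_t^* \in \tilde{D}$, and an iterated weak* limit
gives $p \in \tilde{D}^{\perp\perp}$. So $p$ is the support projection of
the $C^*$-algebra $\tilde{D}$, and is the supremum of an increasing
positive cai for $\tilde{D}$.
\end{proof}

{\bf Remarks.} 1) \ A reader willing to quote the closed range theorem can
skip Lemma \ref{inter}. The form required is: if $X, Y$ are closed
subspaces and $X^\perp + Y^\perp$ is norm closed, then this sum is weak*
closed, and so equals $(X \cap Y)^\perp$ \cite[Lemma I.1.14]{HWW}. Assume
(ii), and define $Q\varphi = \varphi(p \, \cdot \, p)$ for
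$\varphi \in B^*$. Then $Q$ leaves $A^\perp$ invariant, $Q$ kills
$\tilde{D}^\perp$, and $I - Q$ maps into $\tilde{D}^\perp$. Hence
$A^\perp + \tilde{D}^\perp = Q^{-1}(A^\perp)$ is norm closed. It therefore
equals $D^\perp$, and it annihilates $p$.

\medskip

2) \ The equivalence of (i) and (ii) used only that $A$ is a closed
subspace with $p \in A^{\perp\perp}$ and $pAp \subset A^{\perp\perp}$. If
$A$ is closed under the Jordan product $a \circ b = (ab+ba)/2$ then so is
$A^{\perp\perp}$, and $pap = 2 p \circ (p \circ a) - p \circ a$. So we have
also proved this equivalence for Jordan operator algebras. That is a
theorem of Blecher and Neal \cite[Section 4]{BN}, whose proof uses
strengthenings of deep $C^*$-algebraic results of L. G. Brown.

\medskip

We next recover the solution in \cite{BHN} of the `property
(${\mathcal L}$)' problem from \cite{B}.

\begin{corollary} \label{propL}
If an operator algebra $C$ has a left cai, then it has a left cai $(e_t)$
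such that $\lim_t e_s e_t = e_s$ for every $s$.
\end{corollary}

\begin{proof}
The algebra $C$ is an r-ideal in itself, so its left support projection $p$
is open in $C^{**}$ by Theorem \ref{open}. The proof of (i) $\Rightarrow$
(iii) gives a cai for $pC^{**}p \cap C$ which is also a left cai for
$pC^{**} \cap C = C$.
\end{proof}

\section{APPLICATION: RIGGED MODULES}

In this section $A$ is an operator algebra with a cai $(u_\lambda)$, and
$Y$ is a complete operator space which is a right $A$-module. We write
$C_n(\cdot)$ and $R_n(\cdot)$ for spaces of columns and rows. We spell out
the three conditions to be compared in the form in which we use them.

\begin{definition}
(a) \ $Y$ is {\em $A$-Hilbertian} \cite{BHN} if there are nets of
completely contractive module maps $\varphi_\alpha : Y \to C_{n_\alpha}(A)$
and $\psi_\alpha : C_{n_\alpha}(A) \to Y$ with
$\psi_\alpha \varphi_\alpha(z) \to z$ for each $z \in Y$.

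(b) \ $Y$ has the {\em approximate identity property}
(cf.\ \cite[Definition 4.6]{BMP}) if it is a nondegenerate operator module,
and there are completely contractive module maps
$\varphi_\alpha : Y \to C_{n_\alpha}(A)$ and rows
$y_\alpha \in {\rm Ball}(R_{n_\alpha}(Y))$ with
$y_\alpha \varphi_\alpha(z) \to z$ for each $z \in Y$.

(c) \ $Y$ is {\em rigged} (cf.\ \cite[Definition 3.1]{Bghm}) if it is a
nondegenerate operator module, and the nets in (a) can be chosen so that
for each $\beta$,
$$\lim_\lambda \psi_\beta(u_\lambda \, \cdot) = \psi_\beta , \qquad
\lim_\alpha \varphi_\beta \psi_\alpha \varphi_\alpha = \varphi_\beta ,$$
in the completely bounded norm.
\end{definition}

\begin{theorem}[Blecher--Hay--Neal] \label{rigged}
Conditions {\rm (a)}, {\rm (b)} and {\rm (c)} are equivalent.
\end{theorem}

\begin{proof}
That (c) implies (a) is trivial.

(a) $\Rightarrow$ (b) \ We have
\begin{equation} \label{norm}
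\Vert [z_{ij}] \Vert = \sup_\alpha \Vert [\varphi_\alpha(z_{ij})] \Vert ,
\qquad [z_{ij}] \in M_m(Y) ,
\end{equation}
so $Y$ is an operator module. It is nondegenerate because
$\psi_\alpha \varphi_\alpha(z) =
\lim_\lambda \psi_\alpha \varphi_\alpha(z) u_\lambda$. Applying
$\psi_\alpha$ to the columns of the diagonal matrix
$u_\lambda I_{n_\alpha}$ gives a row
$y_{\alpha,\lambda} \in {\rm Ball}(R_{n_\alpha}(Y))$, and
$$y_{\alpha,\lambda} \, \varphi_\alpha(z)
= \psi_\alpha(u_\lambda \varphi_\alpha(z)) \to
\psi_\alpha \varphi_\alpha(z)$$
with $\lambda$. Thus, given a finite subset of $Y$ and $\epsilon > 0$, one
of the maps $y_{\alpha,\lambda} \varphi_\alpha(\cdot)$ is within $\epsilon$
of the identity on that subset. Indexing by the finite subsets and
$\epsilon$ gives (b).

(b) $\Rightarrow$ (c) \ Put $\psi_\alpha(x) = y_\alpha x$. This is a
completely contractive module map, so (\ref{norm}) holds. Since $Y$ is
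nondegenerate, $y_\beta u_\lambda \to y_\beta$, which gives the first limit
in (c). We will keep the maps $\psi_\alpha$ and adjust the
$\varphi_\alpha$.

We first make everything concrete, by means of the usual induced Hilbert
space (cf.\ \cite{Bghm,BMP}). Let $A \subset B(H)$. For
$\zeta = \sum_k z_k \otimes \xi_k$ in the algebraic tensor product
$Y \otimes H$ set
$$\Phi_\alpha \zeta = \sum_k \varphi_\alpha(z_k) \xi_k \in H^{n_\alpha} .$$
The matrix $\varphi_\beta(y_\alpha) \in M_{n_\beta,n_\alpha}(A)$ is a
contraction, and
$$\varphi_\beta(y_\alpha) \Phi_\alpha \zeta =
\sum_k \varphi_\beta(y_\alpha \varphi_\alpha(z_k)) \xi_k \to
\Phi_\beta \zeta$$
with $\alpha$. Hence $\Vert \Phi_\beta \zeta \Vert \leq
\liminf_\alpha \Vert \Phi_\alpha \zeta \Vert$ for every $\beta$, so that
$$\Vert \zeta \Vert := \sup_\alpha \Vert \Phi_\alpha \zeta \Vert
= \lim_\alpha \Vert \Phi_\alpha \zeta \Vert .$$
This finite seminorm satisfies the parallelogram law, being a limit of
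seminorms that do. Let $K$ be the associated Hilbert space. Each
$\Phi_\alpha$ extends to a contraction $K \to H^{n_\alpha}$. Sending
$z \in Y$ to the operator $\xi \mapsto z \otimes \xi$ defines a module map
$Y \to B(H,K)$, which is a complete isometry by (\ref{norm}) and the last
display. We regard $Y$ as a subspace of $B(H,K)$. Then
$\varphi_\alpha(z) = \Phi_\alpha z$, and $\psi_\alpha \varphi_\alpha$ is
left multiplication by the contraction
$\theta_\alpha = y_\alpha \Phi_\alpha \in B(K)$.

Now let
$$C = \{ T \in B(K) : TY \subset Y \text{ and }
\Vert \theta_\alpha T - T \Vert \to 0 \} ,$$
a closed subalgebra of $B(K)$. It contains each $\theta_\beta$, since
$\theta_\alpha y_\beta \to y_\beta$. So $(\theta_\alpha)$ is a left cai for
$C$. Let $(e_t)$ be a left cai for $C$ as in Corollary \ref{propL}. For
$z \in Y$ we have $e_t \theta_\alpha z \to \theta_\alpha z$ with $t$, and
$\theta_\alpha z \to z$, so $e_t z \to z$.

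For each pair $i = (t,m)$, where $m \in {\mathbb N}$, choose $\alpha(i)$
with $\Vert \theta_{\alpha(i)} e_t - e_t \Vert < 1/m$. Give the pairs the
product order, and define completely contractive module maps
$$\varphi'_i(z) = \varphi_{\alpha(i)}(e_t z) , \qquad
\psi'_i = \psi_{\alpha(i)} .$$
Then $\psi'_i \varphi'_i(z) = \theta_{\alpha(i)} e_t z \to z$. For fixed
$j = (s,l)$,
$$\Vert \varphi'_j \psi'_i \varphi'_i - \varphi'_j \Vert_{cb}
\leq \Vert e_s \theta_{\alpha(i)} e_t - e_s \Vert
\leq \frac{1}{m} + \Vert e_s e_t - e_s \Vert \to 0 .$$
So the new nets satisfy (c).
\end{proof}

\end{document}
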